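\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bfx}{{\underline{x}}}
\newcommand{\op}[1]{\langle #1\rangle}

\title{A short proof of the recovery theorem for magnitude cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth's recovery theorem says that a uniformly discrete extended
quasi-metric space can be reconstructed from its magnitude cohomology ring.
We prove it directly from the definitions, using a single cocycle and no
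calculation of cohomology in positive degree.  The proof characterises the
metric as the largest one satisfying a vanishing condition in the ring, and it
shows that the cohomological grading may be forgotten.  We also give a short,
self-contained proof of Hepworth's other main theorem, on graded commutativity
for cartesian enrichments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper gives a simpler proof of the \emph{recovery theorem} of
Hepworth~\cite[Theorem~3.1]{Hepworth}: a space whose distances between
distinct points are bounded away from zero can be reconstructed from its
magnitude cohomology ring.  As in the original theorem, the space may be
infinite, and its distances may be asymmetric or infinite.  The idea is that
there is no cohomology from $x$ to $y$ in lengths below $d(x,y)$, and that no
other metric can improve on this vanishing range, because an almost shortest
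pair on which it exceeds $d$ is itself a nontrivial cocycle.

\subsection{Background and motivation}
Magnitude homology is due to Hepworth and Willerton~\cite{HW} for graphs, and
to Leinster and Shulman~\cite{LS} for metric spaces and enriched categories.
The cohomology ring was constructed in~\cite{Hepworth}.  Since then, Asao and
Ivanov~\cite{AI} have described it as a Yoneda algebra for finite spaces,
Liu~\cite{Liu} has computed it modulo~$2$ for tope graphs of central real
arrangements, and Kuribayashi~\cite{Kuribayashi} has extended the product to
the magnitude-path spectral sequence.  These papers quote the recovery theorem
from~\cite{Hepworth}, which contains the only earlier proof that we know.

\subsection{Metric spaces}
Hepworth's proof is organised around \emph{adjacent pairs}, meaning pairs at
finite positive distance with no point strictly between them.  It has three
stages \cite[Propositions~3.5 and~3.6, Lemma~3.7]{Hepworth}:
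\begin{itemize}
  \item
  The low-degree homology calculations of~\cite[Section~4]{LS} are extended to
  quasi-metrics and dualised, and $\MH^1_\ast$ is identified as a bimodule
  over $\MH^0_0$.
  \item
  The points, the adjacent pairs and their distances are extracted from this
  bimodule.
  \item
  A subdivision process shows that each finite distance is realised by a chain
  of adjacent pairs, so that the metric can be rebuilt from shortest paths.
\end{itemize}
Theorem~\ref{thm-recovery} replaces these stages by one minimal
counterexample.  It requires neither the calculation of $\MH^1_\ast$, nor the
detection of adjacent pairs, nor the construction of paths.  Its conclusion is
also slightly stronger, since only the length grading of the ring is used.

Several ingredients come from the earlier proof.  The use of primitive
idempotents for the points, and of multiplication by them to fix endpoints, is
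Hepworth's.  Our cocycle is of the kind that appears in the proof
of~\cite[Proposition~2.3]{Hepworth}, dual to the degree one generators
of~\cite{LS}.  And discreteness enters both proofs for the same reason:
splitting a pair at an intermediate point shortens it by a definite amount.

\subsection{Enriched categories}
The other main result of~\cite{Hepworth}, its Theorem~5.7, asserts that
magnitude cohomology is graded-commutative for categories enriched in a
cartesian category.  The proof there constructs a simplicial diagonal on the
magnitude nerve, factors the coproduct through the Alexander--Whitney map, and
transfers the Eilenberg--Zilber theorem and the symmetry of the shuffle map to
abelian categories.  In Theorem~\ref{thm-commutativity} we obtain the required
homotopy from the contractibility of a simplex alone.  The method is the
classical one of acyclic models~\cite{EM}, and the homotopy plays the role of
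Steenrod's cup-$1$ product~\cite{Steenrod}.  What we add is the observation
that it applies directly to magnitude chains.

\subsection{Organisation of the paper}
Section~\ref{sec-metric} contains the definitions, and
section~\ref{sec-recovery} the proof of the recovery theorem.
Section~\ref{sec-enriched}, which is independent of both, treats
commutativity.

\section{Magnitude cohomology of metric spaces}
\label{sec-metric}

A \emph{generalised metric} on a set $X$ is a function
$d\colon X\times X\to[0,\infty]$ with $d(x,x)=0$ and
$d(x,y)\leqslant d(x,z)+d(z,y)$ for all $x,y,z$.  We order generalised metrics
pointwise.  We call $(X,d)$ \emph{uniformly discrete} if there is a real
$\varepsilon>0$ such that $d(x,y)\geqslant\varepsilon$ whenever $x\neq y$.
These are exactly the spaces of~\cite[Theorem~3.1]{Hepworth}, and we give the
definitions only for them.

\begin{definition}[{Magnitude cohomology \cite[Section~2]{Hepworth}}]
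A \emph{$k$-simplex from $x_0$ to $x_k$} is a tuple $(x_0,\ldots,x_k)$ of
points with $x_{i-1}\neq x_i$ for each $i$.  Its \emph{length} is
$\sum_i d(x_{i-1},x_i)$.  For $\ell\in[0,\infty)$, let $\MC^k_\ell(X)$ be the
group of integer-valued functions on $k$-simplices that are supported on those
of length $\ell$.  The differential is
\[
  (\partial^\ast\varphi)(x_0,\ldots,x_{k+1})
  =\sum_i(-1)^i\varphi(x_0,\ldots,\widehat{x_i},\ldots,x_{k+1}),
\]
summed over those $1\leqslant i\leqslant k$ with
$d(x_{i-1},x_{i+1})=d(x_{i-1},x_i)+d(x_i,x_{i+1})$.  In particular it vanishes
on $0$-cochains.  The cohomology groups $\MH^k_\ell(X)$ form a bigraded ring,
in which the product of a $p$-cochain and a $q$-cochain is given by
\[
  (\varphi\psi)(x_0,\ldots,x_{p+q})
  =\varphi(x_0,\ldots,x_p)\,\psi(x_p,\ldots,x_{p+q}).
\]
\end{definition}

We write $R=\bigoplus_\ell R_\ell$ for this ring graded by length alone, so
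that $R_\ell=\bigoplus_k\MH^k_\ell(X)$.  We write $e_x$ for the indicator
function of the $0$-simplex $(x)$, and also for its class in $R_0$.  An
idempotent is \emph{primitive} if it is nonzero and is not the sum of two
nonzero orthogonal idempotents.

\section{The recovery theorem}
\label{sec-recovery}

We state the theorem in a form that includes the reconstruction.

\begin{theorem}[Recovery theorem]
\label{thm-recovery}
Let $(X,d)$ be uniformly discrete.  Then $x\mapsto e_x$ is a bijection from
$X$ to the primitive idempotents of $R_0$, and $d$ is the largest generalised
metric $\rho$ on $X$ such that
\begin{equation}
\label{eq-vanishing}
  e_xR_\ell\, e_y=0\qquad\text{whenever }\ell<\rho(x,y).
\end{equation}
\end{theorem}

This describes the points and the metric purely in terms of the length-graded
ring $R$.  An isomorphism of such rings matches up the primitive idempotents
and preserves condition~\eqref{eq-vanishing}, so we have the following.

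\begin{corollary}
Let $X$ and $X'$ be uniformly discrete.  Every ring isomorphism
$\Phi\colon\MH^\ast_\ast(X)\to\MH^\ast_\ast(X')$ that preserves the length
grading, and in particular every isomorphism of bigraded rings, induces a
bijective isometry $f\colon X\to X'$ by the rule $\Phi(e_x)=e_{f(x)}$.
\end{corollary}

The corollary applies to all finite metric spaces, and to all directed graphs
with the shortest path metric.

\begin{proof}[Proof of Theorem~\ref{thm-recovery}]
The simplices of length $0$ are the points of $X$, so $R_0$ is the ring of
functions $X\to\Z$.  Its idempotents are the indicator functions of subsets,
and the primitive ones are the $e_x$.

For any cochain $\varphi$, the product $e_x\varphi e_y$ is supported on
simplices from $x$ to $y$, and these have length at least $d(x,y)$.  So $d$
satisfies~\eqref{eq-vanishing}.

Now let $\rho$ be a generalised metric with $\rho(x,y)>d(x,y)$ for some pair
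$(x,y)$.  Any such pair has $x\neq y$ and $d(x,y)<\infty$.  Choose one for
which the integer $\lfloor d(x,y)/\varepsilon\rfloor$ is least, put
$\ell=d(x,y)$, and let $\varphi\in\MC^1_\ell(X)$ be the indicator function of
the simplex $(x,y)$.  If $\partial^\ast\varphi$ were nonzero, there would be a
simplex $(x,z,y)$ with $d(x,z)+d(z,y)=\ell$.  Both summands would be at most
$\ell-\varepsilon$, and minimality would give the contradiction
\[
  \rho(x,y)\leqslant\rho(x,z)+\rho(z,y)\leqslant d(x,z)+d(z,y)=\ell.
\]
So $\varphi=e_x\varphi e_y$ is a cocycle, and it is not a coboundary since
$\partial^\ast$ vanishes on $0$-cochains.  Thus $e_xR_\ell\,e_y\neq0$, and
$\rho$ does not satisfy~\eqref{eq-vanishing}.
\end{proof}

\begin{remark}[The role of the gradings]
Without the cohomological grading, nonvanishing of $e_xR_\ell\,e_y$ is no
longer a test for adjacency.  For opposite vertices $x,y$ of a $4$-cycle, the
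cochains of length $2$ from $x$ to $y$ form the complex $\Z\to\Z^2$,
$1\mapsto(-1,-1)$, so that $e_xR_2\,e_y\cong\Z$.  Such classes do not affect
the proof above.  The length grading, on the other hand, is indispensable,
because rescaling $d$ changes nothing else about the ring.
\end{remark}

\section{Magnitude cohomology of enriched categories}
\label{sec-enriched}

We turn to the commutativity theorem.  Here $\Sigma\colon\V\to\A$ denotes a
strong symmetric monoidal functor from a cartesian monoidal category to a
closed symmetric monoidal abelian category, and $X$ denotes a $\V$-category.
As in~\cite{Hepworth}, the direct sums below are understood to exist.  The
symmetry of a tensor product of complexes, including the sign $(-1)^{pq}$ in
bidegree $(p,q)$, is written $\tau$.

For a tuple of objects $\bfx=(x_0,\ldots,x_n)$, put
$X(\bfx)=X(x_0,x_1)\times\cdots\times X(x_{n-1},x_n)$.  Let
$[n]=\{0,\ldots,n\}$.  An increasing injection $\alpha\colon[p]\to[n]$ selects
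a subtuple $\bfx\alpha$, and gives a morphism
$\pi_\alpha\colon X(\bfx)\to X(\bfx\alpha)$ whose $i$-th component projects to
the factors between positions $\alpha(i-1)$ and $\alpha(i)$ and composes them.
Associativity of composition gives $\pi_\beta\pi_\alpha=\pi_{\alpha\beta}$.
Let $\delta^i\colon[n-1]\to[n]$ be the increasing injection that omits $i$.

\begin{definition}[{Magnitude cohomology \cite[Sections~4 and~5]{Hepworth}}]
The \emph{magnitude chain complex} $C$ is given by
\[
  C_n=\bigoplus_{\bfx=(x_0,\ldots,x_n)}\Sigma X(\bfx),
  \qquad
  \partial=\sum_{i=0}^n(-1)^i\,\Sigma(\pi_{\delta^i}).
\]
The \emph{coproduct} $\Delta\colon C\to C\otimes C$ is the sum over
$0\leqslant p\leqslant n$ of the canonical isomorphisms
$\Sigma X(\bfx)\cong\Sigma X(x_0,\ldots,x_p)\otimes\Sigma X(x_p,\ldots,x_n)$.
Write $(-)^\vee$ for the internal hom into the unit of $\A$.  The
\emph{magnitude cohomology ring} $H^\ast_\Sigma(X)$ is the cohomology of
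$C^\vee$, with product induced by
\[
  \mu\colon C^\vee\otimes C^\vee\longrightarrow(C\otimes C)^\vee
  \xrightarrow{\ \Delta^\vee\ }C^\vee.
\]
\end{definition}

\begin{theorem}
\label{thm-commutativity}
For cartesian $\V$, the ring $H^\ast_\Sigma(X)$ is graded-commutative.
\end{theorem}

\begin{proof}
The first arrow in the definition of $\mu$ commutes with the symmetry, so it
suffices to find a chain homotopy between $\Delta$ and $\tau\Delta$.

Let $S(n)$ be the integral simplicial chain complex of the $n$-simplex, with
basis the increasing injections $[p]\to[n]$.  It is chain homotopy equivalent
to $\Z$, so $K(n)=S(n)\otimes S(n)$ has no homology in positive degrees.  The
chain maps
\[
  \delta=\sum_{i=0}^n(-1)^i\,\delta^i_\ast\otimes\delta^i_\ast
  \colon K(n-1)\longrightarrow K(n)
\]
commute with $\tau$, and $\delta\delta=0$ by the cosimplicial identities.  To
a basis element $\alpha\otimes\beta$ of $K(n)$ we assign the morphism
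$\op{\alpha\otimes\beta}\colon C_n\to C\otimes C$ given on summands by
\[
  \Sigma X(\bfx)\xrightarrow{\ \Sigma(\pi_\alpha,\pi_\beta)\ }
  \Sigma\bigl(X(\bfx\alpha)\times X(\bfx\beta)\bigr)
  \cong\Sigma X(\bfx\alpha)\otimes\Sigma X(\bfx\beta),
\]
and we extend linearly.  Forming the pair $(\pi_\alpha,\pi_\beta)$ is where we
need $\V$ to be cartesian.  We have
\begin{equation}
\label{eq-rules}
  \partial\op{c}=\op{\partial c},\qquad
  \op{c}\partial=\op{\delta c},\qquad
  \tau\op{c}=\op{\tau c}.
\end{equation}
The first two follow by applying $\Sigma$ to the identities
\[
  (\pi_\gamma\times\pi_{\gamma'})(\pi_\alpha,\pi_\beta)
  =(\pi_{\alpha\gamma},\pi_{\beta\gamma'}),
  \qquad
  (\pi_\alpha,\pi_\beta)\pi_\gamma=(\pi_{\gamma\alpha},\pi_{\gamma\beta}),
\]
and the third holds because the symmetry of $\V$ exchanges the components of a
pair and $\Sigma$ is symmetric.

On $C_n$ we have $\Delta=\op{a_n}$, where
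$a_n=\sum_{p=0}^n(0,\ldots,p)\otimes(p,\ldots,n)$.  In $\partial a_n$ the
terms that delete the repeated vertex cancel in pairs, and the remaining terms
that delete $i$ sum to $(-1)^i(\delta^i_\ast\otimes\delta^i_\ast)a_{n-1}$.
Thus $\partial a_n=\delta a_{n-1}$, and the elements $b_n=a_n-\tau a_n$
satisfy $\partial b_n=\delta b_{n-1}$ and $b_0=0$.

Starting from $h_{-1}=h_0=0$, we choose $h_n\in K(n)$ of degree $n+1$ such
that
\[
  \partial h_n=b_n-\delta h_{n-1}.
\]
This is possible for each $n\geqslant1$ in turn, since the right-hand side has
positive degree and its boundary is
$\delta(b_{n-1}-\partial h_{n-1})=\delta\delta h_{n-2}=0$.  Now
\eqref{eq-rules} gives
$\Delta-\tau\Delta=\partial\op{h_n}+\op{h_{n-1}}\partial$ on $C_n$, as
required.
\end{proof}

\end{document}
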